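\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{Defi}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bQ}{\bar Q}
\newcommand{\bT}{\bar T}

\title{\bf Instability of Two-Station Queueing Networks\\ in the Critical Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{{\bf Keywords:} Global stability, fluid models, positive Harris recurrence, submartingales.}

\begin{abstract}
Gamarnik and Hasenbein proved that a two-station queueing network is unstable under some non-idling policy when its fluid model is not globally \emph{weakly} stable, that is, when $\rho^*>1$. They left open the critical case $\rho^*=1$, on which the converse to Dai's stability theorem depends.

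We extend their instability theorem to the critical case for all two-station networks with Poisson arrivals. Routing may be probabilistic, and service times need only have finite means. It follows that such a network is positive Harris recurrent under every non-idling policy if and only if its fluid model is globally stable. The proof constructs one stationary policy under which a piecewise linear function of the state is a submartingale. In the supercritical case this policy makes the function grow at the largest possible rate. We also show that neither of the two hypotheses can be removed. The equivalence fails for a two-station network with Erlang arrivals, and for a three-station network with exponential primitives.
\end{abstract}

\section{Introduction}

Fluid models became the standard route to the stability of multiclass queueing networks through the work of Rybko and Stolyar \cite{rs}, Dai \cite{dai95}, Stolyar \cite{sto} and Chen \cite{chen}. For the class of all non-idling policies there are two basic theorems. Global stability of the fluid model implies positive Harris recurrence of the network, and global weak stability implies rate stability.

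Converses are harder to obtain. The instability criteria of Meyn \cite{meyn} and Dai \cite{dai96} require a whole family of fluid limits to diverge. For a single fixed policy no general converse holds. Bramson \cite{bra99} gave a stable network with an unstable fluid model, and Dai, Hasenbein and Vande Vate \cite{dhv} showed that stability under a priority policy can depend on the distributions. Gamarnik and Hasenbein \cite{gh} obtained a converse for the whole class of non-idling policies. They showed that, under a decomposition property which holds for two stations, one divergent fluid solution suffices to make the network diverge under some policy.

For two stations and deterministic routes, Dai and Vande Vate \cite{dv00} showed that the fluid model is globally stable if and only if $\rho^*<1$, and globally weakly stable if and only if $\rho^*\le1$. The parameter $\rho^*$ is built from virtual station and push start conditions. Virtual stations were already known to constrain stochastic networks, because their classes cannot be served simultaneously \cite{dv96,has}. That argument does not cover push starts. The method of \cite{gh} covers them when $\rho^*>1$, but it needs geometric growth along the fluid solution to absorb the tracking error. The case $\rho^*=1$, and with it the equivalence of fluid and stochastic global stability for two stations, is posed as an open problem in \cite[Section 5]{gh}.

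Our main result, Theorem \ref{thm:main}, proves this equivalence for two stations with Poisson arrivals. It needs no large deviations assumption and allows Markovian routing. Theorems \ref{thm:two} and \ref{thm:three} show that both the Poisson assumption and the restriction to two stations are needed. In particular, for general renewal arrivals the two-station question of \cite{gh} has a negative answer.

We do not track a fluid solution. Instead we use the maximum of two linear functions, a form of test function familiar from \cite{bz,bgt,dm,dv00}. The new step is to choose the coefficients by solving the equation of a stopping game between the two stations. The resulting function then certifies fluid stability on one side of the threshold and stochastic instability on the other, including the threshold itself. Both examples are five-class variants of the Lu--Kumar line \cite{lk}, as is the network in \cite{dhv}. The first is analyzed with a quadratic drift criterion in the manner of Lamperti \cite{lam}.

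Section \ref{sec:prelim} describes the models and the results we quote. Section \ref{sec:main} states our theorems, and Section \ref{sec:proofs} proves them. A random walk estimate is left to the Appendix.

\section{Preliminaries -- Models and Known Results}\label{sec:prelim}

\subsection{Stochastic queueing networks}

There are finitely many job classes $k$, each served at one single-server station. We write $k\in\sigma$ if class $k$ is served at station $\sigma$. External class $k$ arrivals form a renewal process of rate $\alpha_k\ge0$, and $\alpha\neq0$. Class $k$ service times are i.i.d.\ and positive, with finite mean $m_k=1/\mu_k$. After service a class $k$ job joins class $l$ with probability $P_{kl}$, and otherwise leaves. The matrix $P$ has spectral radius less than one, and all primitives are independent. Set
\[
\lambda=(I-P')^{-1}\alpha,\qquad \rho_\sigma=\sum_{k\in\sigma}\lambda_km_k .
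\]
The multitype networks of \cite{gh} are those with deterministic routes.

Let $Q_k(t)$ be the number of class $k$ jobs at time $t$. Let $T_k(t)$ and $D_k(t)$ be the service time given to class $k$ and the number of its completions in $(0,t]$. We write $f(s,t)=f(t)-f(s)$ and $\|q\|=\sum_k|q_k|$.

As in \cite{gh}, the \emph{state} consists of the queue lengths, the residual interarrival times, and the residual service times $v_k$ of the jobs at the head of each class. A service time is drawn when the job reaches the head of its class, and an interarrival time is drawn at the preceding arrival. Residual times in an initial state are positive. When a policy ignores the residual time of an exponential variable, we omit that time from the state.

A \emph{policy} divides each server's effort among head-of-the-line jobs, with preemptive resume. It may use the present state, the past and independent randomization. It is \emph{non-idling} if every nonempty station works at full rate.

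Completions at different stations may coincide. In that case we process the stations one after another in a fixed order, and the policy may act in between. A job preempted at such an instant keeps residual time zero and departs when it is next served. Only Theorem \ref{thm:main} uses this convention.

\begin{Defi}
A network is \emph{stable} under a policy with a Markovian state description (see \cite{dai95,bra08}) if the state process is positive Harris recurrent. It is \emph{globally stable} if it is stable under every such non-idling policy.
\end{Defi}

In our results the arrivals are either Poisson or form one Erlang stream, so the network regenerates whenever a job finds it empty. Stability then means that the emptying time $\tau_\emptyset=\inf\{t:Q(t)=0\}$ is almost surely finite and that the regeneration cycle has finite mean.

\subsection{Fluid model}

A \emph{non-idling fluid solution} is a pair $(\bQ,\bT)$ such that
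\[
\bQ(t)=\bQ(0)+\alpha t-(I-P')\,\mathrm{diag}(\mu)\,\bT(t)\ge0,\qquad \bT(0)=0 .
\]
Here each $\bT_k$ is nondecreasing, and $t-\sum_{k\in\sigma}\bT_k(t)$ is nondecreasing and increases only when station $\sigma$ holds no fluid.

\begin{Defi}
The fluid model is \emph{globally stable} if there is a time after which every non-idling solution with $\|\bQ(0)\|=1$ is zero. It is \emph{globally weakly stable} if every non-idling solution with $\bQ(0)=0$ stays at zero.
\end{Defi}

\subsection{Known connections between the two models}

\begin{theorem}[\cite{dai95,sto,chen}; see also \cite{bra08}]\label{thm:known}
\begin{enumerate}
\item[(a)] If the interarrival times are unbounded and spread out and the fluid model is globally stable, then the network is globally stable.
\item[(b)] Fix an initial state and a non-idling policy. Almost surely, every sequence $r\to\infty$ has a subsequence along which $Q(rt)/r$ converges, uniformly on compact sets, to a non-idling fluid solution started at zero.
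\end{enumerate}
\end{theorem}

\begin{theorem}[Gamarnik and Hasenbein \cite{gh}]\label{thm:gh}
Consider a two-station multitype network whose primitives satisfy the large deviations bounds of \cite{gh}, and in which $\|Q\|$ almost surely reaches every level under every policy. If the fluid model is not globally weakly stable, then from each initial state some non-idling policy gives $\liminf_t\|Q(t)\|/t>0$ almost surely.
\end{theorem}

\section{Main Results}\label{sec:main}

Consider two stations $A$ and $B$. If some $\rho_\sigma\ge1$, it is classical that neither model is stable, so assume $\rho_A,\rho_B<1$. For $\beta_A,\beta_B\ge0$ with $\beta_A+\beta_B=1$, consider the equations
\begin{equation}\label{eq:d}
d_k=\begin{cases}\max\{0,\ (Pd)_k+\beta_Am_k\},&k\in A,\\ \min\{0,\ (Pd)_k-\beta_Bm_k\},&k\in B.\end{cases}
\end{equation}
Given a solution, put $x_k=|d_k-(Pd)_k|$. Let $x^\sigma$ agree with $x$ on the classes of $\sigma$ and vanish elsewhere, and let $a^\sigma=(I-P)^{-1}x^\sigma$.

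\begin{lemma}\label{lem:weights}
Equations \eqref{eq:d} have a unique solution, and $d=a^A-a^B$. For $k\in\sigma$ we have $x_k\ge\beta_\sigma m_k$, with equality if $d_k\ne0$. Moreover, there are $\beta_A,\beta_B>0$ for which
\begin{equation}\label{eq:g}
\alpha\cdot a^A-\beta_A=\alpha\cdot a^B-\beta_B .
\end{equation}
\end{lemma}

Fix such a pair, let $g$ be the common value in \eqref{eq:g}, and set
\[
V(q)=\max\{a^A\cdot q,\ a^B\cdot q\}.
\]
Since $a^A_k+a^B_k\ge x_k>0$, the function $V$ is comparable to $\|q\|$ on the nonnegative orthant.

Call a class \emph{tight} if $d_k\neq0$, and \emph{guarded} if $d_k(Pd)_k<0$. The policy $\mathcal U$ applies at each station the first of the following rules that is available.
\begin{enumerate}
\item[(U1)] Serve the lowest-numbered tight class that either holds at least two jobs, or is nonempty and not guarded.
\item[(U2)] If there are jobs in tight classes, then each is alone in a guarded class. Serve these jobs at rates proportional to their residual times, so that they finish together.
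\item[(U3)] Serve the lowest-numbered nonempty class.
\end{enumerate}
This policy is stationary and non-idling, and each station uses only its own state. If no class is guarded, it is a static priority policy.

\begin{theorem}\label{thm:main}
Consider a two-station network with Poisson arrivals and $\rho_A,\rho_B<1$. The service time distributions are arbitrary, with finite means.
\begin{enumerate}
\item[(i)] The fluid model is globally stable if and only if $g<0$. It is globally weakly stable if and only if $g\le0$.
\item[(ii)] If $g\ge0$, then under $\mathcal U$ we have $\E\tau_\emptyset=\infty$ from every nonempty initial state. In particular, the network is not stable.
\item[(iii)] If $g>0$, then under $\mathcal U$ we have $V(Q(t))/t\to g$ almost surely from every initial state. Under every non-idling policy, $\limsup_tV(Q(t))/t\le g$ almost surely.
\item[(iv)] If the service times are exponential, then in (ii) and (iii) one may replace $\mathcal U$ by any preemptive static priority policy that ranks the tight classes first.
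\end{enumerate}
\end{theorem}

Part (ii) includes the critical case, which Theorem \ref{thm:gh} does not reach. For Poisson arrivals, part (iii) removes the assumptions of that theorem and gives the exact worst-case rate. Together with Theorem \ref{thm:known}(a) and \cite{dv00}, we obtain the full converse.

\begin{coro}\label{cor}
A two-station network with Poisson arrivals is globally stable if and only if its fluid model is globally stable. For multitype networks, this holds if and only if $\rho^*<1$.
\end{coro}

The next two theorems show that both hypotheses of the corollary are needed. Each concerns a single route $1\to2\to3\to4\to5$ with arrival rate one. Both networks satisfy the stochastic assumptions of \cite{gh}, and their interarrival times are unbounded and spread out.

\begin{theorem}\label{thm:two}
Let the route visit the stations $A,A,B,B,A$, with deterministic service times
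\[
(m_1,\dots,m_5)=(4/5,\ \eta,\ 4/5,\ \eta,\ 1/25),\qquad \eta=10^{-3}.
\]
Let the interarrival times be Erlang with $r$ phases. The fluid model is not globally stable. However, the network is globally stable for all sufficiently large $r$.
\end{theorem}

For $r=1$ the same network is not globally stable, by Corollary \ref{cor}. Thus global stability of a two-station network is not determined by the means.

\begin{theorem}\label{thm:three}
Let the route visit the stations $A,C,B,B,A$, with Poisson arrivals and exponential service times of rates $(\kappa,2,2,\kappa,2)$. For all sufficiently large $\kappa$ the network is globally stable, but its fluid model is not.
\end{theorem}

In both examples we bound $\E\tau_\emptyset$ uniformly over all non-idling policies, including those that use the history and the residual times.

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{The weights and the fluid model}

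\begin{proof}[Proof of Lemma \ref{lem:weights}]
Let $h=(I-P)^{-1}\mathbf 1$, so that $Ph=h-\mathbf1$. The right side of \eqref{eq:d} is a contraction in the norm $\max_k|d_k|/h_k$, uniformly in $\beta$. Hence $d$ exists, is unique, and is continuous in $\beta$.

By \eqref{eq:d}, $d_k-(Pd)_k\ge\beta_Am_k$ on $A$ and $d_k-(Pd)_k\le-\beta_Bm_k$ on $B$, with equality when $d_k\ne0$. This gives the claims about $x$. It also gives $(I-P)d=x^A-x^B$, so $d=a^A-a^B$.

Define $m^\sigma$ from $m$ as $x^\sigma$ was defined from $x$. Then $d^+\le Pd^++\beta_Am^A$ and $d^-\le Pd^-+\beta_Bm^B$. Therefore $-\beta_B\rho_B\le\alpha\cdot d\le\beta_A\rho_A$. The continuous function $\alpha\cdot d-\beta_A+\beta_B$ is thus positive at $\beta_A=0$ and negative at $\beta_A=1$. Any of its zeros satisfies \eqref{eq:g}.
\end{proof}

\begin{lemma}\label{lem:fluid}
Every non-idling fluid solution satisfies $V(\bQ(t))\le(V(\bQ(0))+gt)^+$.
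\end{lemma}

\begin{proof}
All functions involved are Lipschitz. Let $t$ be a point at which they are differentiable and $\bQ(t)\ne0$. Since $d\ge0$ on $A$ and $d\le0$ on $B$, there is a nonempty station $\sigma$ with $a^\sigma\cdot\bQ(t)=V(\bQ(t))$. The nonnegative function $V(\bQ)-a^\sigma\cdot\bQ$ vanishes at $t$, so
\[
\frac{d}{dt}V(\bQ(t))=\alpha\cdot a^\sigma-\sum_{k\in\sigma}\mu_kx_k\dot{\bT}_k(t)\le\alpha\cdot a^\sigma-\beta_\sigma=g .
\]
Integrate from the last zero of $\bQ$, or from time $0$ if there is none.
\end{proof}

\subsection{Proof of the main theorem}

Let $c_k=|(Pd)_k|$ for guarded classes, and $c_k=0$ otherwise. Let $\mathcal T_\sigma$ be the set of tight classes of $\sigma$ that are currently nonempty. Define
\begin{equation}\label{eq:G}
G_\sigma=a^\sigma\cdot Q+\sum_{k\in\mathcal T_\sigma}\big(\beta_\sigma(v_k-m_k)+c_k\big),\qquad G=\max\{G_A,G_B\}.
\end{equation}
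The empty state has $G=0$. Every nonempty initial state has $G>0$, because $a^\sigma_k\ge\beta_\sigma m_k$ for $k\in\sigma$. Since $d=a^A-a^B$,
\begin{equation}\label{eq:Delta}
G_A-G_B=\Delta_A-\Delta_B,\qquad \Delta_\sigma=\sum_{k\in\mathcal T_\sigma}\big(|d_k|Q_k-\beta_\sigma m_k+c_k+\beta_\sigma v_k\big).
\end{equation}
For tight $k\in\sigma$, equation \eqref{eq:d} gives $|d_k|-\beta_\sigma m_k+c_k\ge0$, with equality if $k$ is guarded. Hence $\Delta_\sigma\ge0$ always. Moreover, \emph{$\Delta_\sigma=0$ just before every completion at $\sigma$ under rule (U2) or (U3).} This is the purpose of the terms $c_k$ and of rule (U2).

\begin{lemma}\label{lem:sub}
Under $\mathcal U$,
\begin{equation}\label{eq:sub}
G(t)\ge G(0)+gt+M(t),
\end{equation}
where $M(t)/t\to0$ almost surely, and $\E M(\tau)=0$ for every stopping time $\tau$ with $\E\tau<\infty$.
\end{lemma}

\begin{proof}
Call $A$ the \emph{leader} when $G_A\ge G_B$, and call $B$ the leader otherwise. Denote the leader by $\ell$. Between jumps, $G_\sigma$ decreases at rate at most $\beta_\sigma$. Thus $\dot G\ge-\beta_\ell$ almost everywhere.

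For each jump we select a station $\sigma$ with $G=G_\sigma$ just before the jump. The selection is made before any route or new service time is drawn. The jump of $G$ is then at least the jump of $G_\sigma$. By \eqref{eq:G}, the latter is the sum of three parts:
\begin{itemize}
\item the change in $a^\sigma\cdot Q$;
\item $\beta_\sigma m_k-c_k$ for each completion in a tight class $k\in\sigma$;
\item $\beta_\sigma(s-m_l)+c_l$ for each job that reaches the head of a tight class $l\in\sigma$, where $s$ is its service time.
\end{itemize}
The terms $\beta_\sigma(s-m_l)$ are centered, and $c_l\ge0$. Up to symmetry between the stations there are three cases.

\emph{An external arrival to class $k$.} Select the leader. The jump is at least $a^\ell_k$ plus a centered term. The terms $a^\ell_k$ have total compensator rate $\alpha\cdot a^\ell=g+\beta_\ell$. Together with the motion between jumps, this produces the term $gt$.

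\emph{A completion of class $k\in A$ under (U1).} Select the leader. If it is $B$, the change in $a^B\cdot Q$ has conditional mean $(Pa^B)_k-a^B_k=0$. If it is $A$, the change in $a^A\cdot Q$ has conditional mean $-x_k=-\beta_Am_k$, which cancels the term $\beta_Am_k$. The term $-c_k$ is either zero or is restored by the next class $k$ job, whose presence (U1) guarantees.

\emph{Completions at $A$ under (U2) or (U3).} Here $\Delta_A=0$, so $G=G_B$ by \eqref{eq:Delta}. Select $B$. The change in $a^B\cdot Q$ again has conditional mean zero.

This proves \eqref{eq:sub}, with $M$ a finite sum of processes of three kinds. The first are compensated Poisson integrals with bounded predictable integrands. The second are sums over completions of bounded martingale differences. The third are sums of terms $\beta_\sigma(s-m_l)$ over class $l$ service times, each selected before it is drawn. The selected service times are again i.i.d. Almost surely there are $O(t)$ events by time $t$, so the strong laws for bounded martingale differences and for i.i.d.\ sums give $M(t)/t\to0$.

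Suppose $\E\tau<\infty$. In each class, the service times drawn by time $\tau$, except the last, sum to at most $\tau$. Wald's identity, applied to $\min\{s,1\}$, shows that their number has finite mean. Hence the total variation of $M$ on $[0,\tau]$ has finite mean, and $\E M(\tau)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(ii) If $\E\tau_\emptyset<\infty$, Lemma \ref{lem:sub} gives
\[
0=\E G(\tau_\emptyset)\ge G(0)+g\,\E\tau_\emptyset>0,
\]
a contradiction.

(iii) The maximum of $O(t)$ i.i.d.\ integrable variables is almost surely $o(t)$. Hence $G(t)-V(Q(t))=o(t)$, and \eqref{eq:sub} gives $\liminf_t V(Q(t))/t\ge g$. The upper bound for every non-idling policy follows from Theorem \ref{thm:known}(b) and Lemma \ref{lem:fluid}.

(iv) Now $Q$ is a Markov chain. Let $\mathcal L$ be its generator. If $a^A\cdot q>a^B\cdot q$, then $d\cdot q>0$, so $A$ is serving a tight class $k$. Therefore
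\[
\mathcal LV(q)\ge\alpha\cdot a^A-\mu_kx_k=g .
\]
The opposite inequality is symmetric. If $a^A\cdot q=a^B\cdot q$, bound the change in $V$ from below by that of $a^B\cdot q$ at completions at $A$, and by that of $a^A\cdot q$ at all other jumps. This gives $\mathcal LV(q)\ge\alpha\cdot a^A>g$. So \eqref{eq:sub} holds for $V(Q(t))$, with a martingale having bounded jumps and jump rates. The arguments for (ii) and (iii) then apply.

(i) Sufficiency of both conditions follows from Lemma \ref{lem:fluid}. The fluid model depends only on the means, so for necessity we may take the service times exponential. If $g\ge0$, then (iv) and Theorem \ref{thm:known}(a) rule out global stability. If $g>0$, then (iv) and Theorem \ref{thm:known}(b) rule out global weak stability.
\end{proof}

\subsection{Two stations with Erlang arrivals}

We prove Theorem \ref{thm:two}. For $(\beta_A,\beta_B)=(5/6,1/6)$, direct substitution gives
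\[
30d=(20,0,-4,0,1),\qquad 30a^A=(25,5,1,1,1),\qquad 30a^B=(5,5,5,1,0).
\]
Hence $g=0$, and the fluid model is not globally stable by Theorem \ref{thm:main}(i). It remains to prove stability. We show that each large cycle loses a fixed amount on average, and that for large $r$ this loss outweighs the variance of the arrivals.

\subsubsection{Proof preliminaries}

Fix a non-idling policy. In this subsection a process written without a time argument is evaluated at time $0$, and $n=\|Q\|$.

Let $u(t)$ be the residual interarrival time, and let $N(t)$ count the arrivals in $(0,t]$. Let $\xi_1,\xi_2,\dots$ be the interarrival times drawn after time $0$. They have mean $1$ and variance $1/r$. Put
\[
S_i=\sum_{l\le i}(1-\xi_l),\qquad R_i=i/5-S_i .
\]
Arrival number $i+1$ occurs at $t_{i+1}=u+i-S_i$. Hence $N(t)-u(t)=t-u+S_{N(t)}$. If $\tau$ is a stopping time for the network, then $N(\tau)$ is a stopping time for $(\xi_l)$, so Wald's identities apply.

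Let $\delta=1/500$. For real $w$ define
\begin{gather*}
\nu=\min\{i\ge0:R_i>w\},\qquad \Gamma=R_\nu-w,\qquad \varphi(w)=\E\Gamma,\\
Y=Y(w)=\sup_{i\ge0}\big(|S_i-S_\nu|-\delta|i-\nu|\big).
\end{gather*}
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:walk}
For all sufficiently large $r$, we have $\E Y(w)^2\le10^{-6}$ for every $w$, and there is $w_0$ such that $\varphi(w)\le0.11$ for $w\ge w_0$.
\end{lemma}

We have $\Gamma=-w$ if $w<0$, and $\Gamma\le R_\nu-R_{\nu-1}\le0.21+Y$ otherwise. Consequently
\begin{equation}\label{eq:over}
\nu=5(w+\Gamma+S_\nu),\quad \varphi(w)\le w^-+1,\quad \mathrm{Var}\,\Gamma\le1,\quad \E\nu\le5(w^++1).
\end{equation}
We also use the following implication, valid for $y\ge0$:
\begin{equation}\label{eq:pass}
i>\nu\ \text{ and }\ R_l\le w+y\ \text{ for all } l<i\quad\Longrightarrow\quad y>0\ \text{ and }\ i-\nu\le1+6(y+Y).
\end{equation}
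Indeed, $y\ge R_\nu-w>0$, and $y\ge R_{i-1}-R_\nu\ge(1/5-\delta)(i-1-\nu)-Y$.

Let $Z_k=Q_1+\dots+Q_k$. Let $W_k$ be the total class $k$ work still required by the jobs in the network. Define
\[
H_A=25(W_1+W_5-u)+4Z_2,\qquad H_B=5(W_3-u)+Z_4 .
\]
Removing the arrival noise gives
\begin{align*}
\hat H_A(t)&:=H_A(t)-25S_{N(t)}=H_A+25\big(t-T_1(t)-T_5(t)\big)-4D_2(t),\\
\hat H_B(t)&:=H_B(t)-5S_{N(t)}=H_B+5\big(t-T_3(t)\big)-D_4(t).
\end{align*}
Both processes jump only downward. For $k=2,4$ we have $T_k(s,t)\le\eta(D_k(s,t)+1)$. Therefore
\begin{equation}\label{eq:busy}
\begin{aligned}
\hat H_A(s,t)&\le25\eta-3D_2(s,t)&&\text{if $A$ is nonempty on }(s,t),\\
\hat H_B(s,t)&\le5\eta-\tfrac12D_4(s,t)&&\text{if $B$ is nonempty on }(s,t).
\end{aligned}
\end{equation}

\subsubsection{Bounds over one busy period}

\begin{lemma}\label{lem:step}
(a) Suppose only $B$ is empty at time $0$. Let $\tau$ be the first time $A$ is empty, and let $w=(H_A-5Z_2)/25+\eta$. Then
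\[
H_B(\tau)\le H_A+20\Gamma+0.25+24Y+20S_\nu+5S_{N(\tau)} .
\]
(b) Suppose only $A$ is empty at time $0$. Let $\tau$ be the first time $B$ is empty, and let $w=(H_B-Z_4)/5-4/5+\eta$. Then
\[
H_A(\tau)\le H_B+5\Gamma-3.9+32Y-20S_\nu+25S_{N(\tau)} .
\]
\end{lemma}

\begin{proof}
(a) Let $t\le\tau$ be a time at which $B$ is empty, and put $i=N(t)$ and $D=D_2(t)$. Then
\[
\hat H_B(t)=5(Z_2+t-u-D).
\]
Station $A$ works throughout $[0,t]$. Its class 5 work consists of the initial amount $W_5-Z_2/25$ and the work of at most $D$ further jobs. So for $s\le t$,
\[
s\le W_1+\tfrac45N(s)+\eta(D+1)+W_5-Z_2/25+D/25 .
\]
With $b=1/25+\eta$, this reads $s-u\le w+\frac45N(s)+bD$. Letting $s\uparrow t_{l+1}$ gives $R_l\le w+bD$ for all $l<i$. Taking $s=t$ gives
\[
\hat H_B(t)\le5Z_2+5w+4i-5(1-b)D .
\]
If $i>\nu$, then \eqref{eq:pass} gives $D\ge1$ and
\[
4(i-\nu)-5(1-b)D\le4-(5-29b)D+24Y\le0.19+24Y .
\]
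The resulting bound $0.19+24Y$ is trivial if $i\le\nu$. By \eqref{eq:over},
\[
5Z_2+5w+4\nu=H_A+25\eta+20\Gamma+20S_\nu .
\]
Thus $\hat H_B(t)\le H_A+20\Gamma+0.215+24Y+20S_\nu$. Now apply \eqref{eq:busy} from the supremum of such times $t$ to $\tau$.

(b) Let $t\le\tau$ be a time at which $A$ is empty, and put $i=N(t)$ and $D=D_4(t)$. Then
\[
\hat H_A(t)\le Z_4+i-25S_i-D .
\]
Let $l<i$. The job arriving at $t_{l+1}$ has left $A$ by time $t$, and it cannot do so before $t_{l+1}+4/5$. Until the latter time, $B$ works continuously on earlier jobs. Hence
\[
t_{l+1}+\tfrac45\le W_3+\tfrac45l+\eta(D+1),
\]
that is, $R_l\le w+\eta D$. By the definition of $Y$,
\[
(i-25S_i)-(\nu-25S_\nu)-D\le(i-\nu)+0.05|i-\nu|+25Y-D .
\]
The right side is at most $25Y$ if $i\le\nu$. If $i>\nu$, then \eqref{eq:pass} gives $D\ge1$, and the right side is at most
\[
1.05(1+6\eta D+6Y)+25Y-D\le0.06+32Y .
\]
By \eqref{eq:over}, $Z_4+\nu-25S_\nu=H_B-4+5\eta+5\Gamma-20S_\nu$. Conclude with \eqref{eq:busy} as in part (a).
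\end{proof}

\subsubsection{The drift inequality}

Call a state \emph{regular} if exactly one station is empty and $u\le\sqrt n$. For a regular state, take $w$ and $\tau$ from Lemma \ref{lem:step}. For any other state, let $\tau$ be the first time $t\ge t_1$ at which $B$ is empty. Define
\[
\Phi=\begin{cases}
H_A+20\varphi(w)+1,&\text{regular, $B$ empty},\\
H_B+5\varphi(w),&\text{regular, $A$ empty},\\
400(1+n),&\text{not regular}.
\end{cases}
\]
In a regular state $-u-1\le w\le n+1$, so $\varphi(w)\le u+2$ and $\Phi\le25n+41$. If $n$ is also large, then $n/2\le H_\sigma\le\Phi$ for the nonempty station $\sigma$.

\begin{lemma}\label{lem:drift}
For all sufficiently large $r$ there is $n_0$ such that, from every state with $n\ge n_0$,
\[
\E N(\tau)\le11n,\qquad \E\big[(\Phi(\tau)^+)^2\big]\le\Phi^2-n/20 .
\]
\end{lemma}

\begin{proof}
Each job needs less than $0.85$ units of work at either station. If a station is nonempty on $[t_1,t_{i+1})$, it follows that $i-S_i\le0.85(n+i)$. Hence
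\begin{equation}\label{eq:N}
N(\tau)\le1+10\big(n+Y(-1)\big),
\end{equation}
which proves the first claim.

Also $N(\tau)\ge1$ for large $n$. In a regular state this holds because $\tau\ge\eta(n-3)>u$. Thus $u(\tau)\le\xi_{N(\tau)}$, and Wald's identity gives
\begin{equation}\label{eq:u}
\E u(\tau)^4\le\Big(\E\sum_{l\le N(\tau)}\xi_l^8\Big)^{1/2}=O(\sqrt n).
\end{equation}
Some station is empty at time $\tau$. So if the state at $\tau$ is not regular, then $\|Q(\tau)\|<u(\tau)^2$ and $\Phi(\tau)\le400(1+u(\tau)^2)$.

Suppose first that the initial state is not regular. Then
\[
\Phi(\tau)\le\max\big\{25(n+N(\tau))+41,\ 400(1+u(\tau)^2)\big\}.
\]
By \eqref{eq:N} and \eqref{eq:u}, $\E[(\Phi(\tau)^+)^2]\le(300n)^2$ for large $n$, which suffices.

Now suppose the initial state is regular. If the state at $\tau$ is regular and $w(\tau)\ge w_0$, then Lemmas \ref{lem:walk} and \ref{lem:step} give
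\[
\Phi(\tau)\le\Phi+\zeta,\qquad \zeta=-0.2+32Y+M .
\]
Here $M$ is the mean-zero variable $20(\Gamma-\E\Gamma)+20S_\nu+5S_{N(\tau)}$ in case (a), and $5(\Gamma-\E\Gamma)-20S_\nu+25S_{N(\tau)}$ in case (b). The constant is $-1+0.25+0.55=-0.2$ in case (a), and $-3.9+2.2+1<-0.2$ in case (b). In particular $\E\zeta\le-0.1$.

Next, suppose the state at $\tau$ is regular and $w(\tau)<w_0$. In case (a) we have $H_A(\tau)=Z_4(\tau)-25u(\tau)$ and $D_2(\tau)\ge Z_4(\tau)$. So \eqref{eq:busy} gives
\[
4Z_4(\tau)\le H_A+25S_{N(\tau)}+25u(\tau)+1,
\]
while $w(\tau)<w_0$ gives $H_B(\tau)\le Z_4(\tau)+5w_0+4$. In case (b) we have $D_4(\tau)\ge Z_4\ge H_B/5$. So \eqref{eq:busy} gives
\[
H_B(\tau)\le0.9H_B+5S_{N(\tau)}+1,
\]
while $w(\tau)<w_0$ gives $H_A(\tau)\le5Z_2(\tau)+25w_0=H_B(\tau)+5u(\tau)+25w_0$. In both cases, and also when the state at $\tau$ is not regular,
\[
\Phi(\tau)\le0.9\Phi+\zeta',\qquad \zeta'=7|S_{N(\tau)}|+C_r\big(1+u(\tau)^2\big),
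\]
where $C_r$ depends only on $r$.

Completing the square shows that
\[
\max\{\Phi+\zeta,\ 0.9\Phi+\zeta'\}^2\le\Phi^2+2\Phi\zeta+11(\zeta^2+\zeta'^2).
\]
Wald's second identity gives $\E S_\nu^2=\E\nu/r$ and $\E S_{N(\tau)}^2=\E N(\tau)/r$. Using \eqref{eq:over}, \eqref{eq:u} and $\Phi\ge n/2$, we obtain
\[
\E\big[(\Phi(\tau)^+)^2\big]\le\Phi^2-0.1n+Cn/r+O(\sqrt n).
\]
The constant $C$ is absolute, while the last term may depend on $r$. Choose first $r$ and then $n_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Apply Lemma \ref{lem:drift} repeatedly, until a step ends with fewer than $n_0$ jobs. Telescoping shows that the expected number of steps and the expected number of arrivals are both $O((1+n)^2)$. By Wald's identity, the next arrival occurs at expected time at most $u+O((1+n)^2)$. At that instant at most $n_0$ jobs are present.

With a fixed positive probability, the interarrival time drawn at that instant exceeds $2n_0$. The network then empties, since each job needs less than two units of work in total. Otherwise we start again, with $n\le n_0$ and $u\le2n_0$. The number of attempts is dominated by a geometric variable. So the first arrival to an empty network occurs at expected time at most $u+O((1+n)^2)$, uniformly over policies. This proves global stability.
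\end{proof}

\subsection{Three stations with exponential primitives}

We prove Theorem \ref{thm:three}. Let $\kappa\ge6$, and again write $Z_k=Q_1+\dots+Q_k$. For $0\le s\le1$ set
\begin{align*}
\bar Z(s)&=\big((1-(\kappa-1)s)^+,\ 1-s,\ 1-s,\ 1+s,\ 1+s\big),\\
\bar Z(1+s)&=\big(s,\ s,\ s,\ \max\{2-(\kappa-1)s,\,s\},\ 2-s\big).
\end{align*}
This defines a non-idling fluid solution of period two, so the fluid model is not globally stable. On $[0,1]$ it keeps $B$ fully occupied with class 3, although that buffer is empty. We show that the stochastic network cannot do this reliably, and that its failure to do so is costly when $\kappa$ is large.

Let $L=\max\{Z_1+Z_5,\ Z_3+Z_4\}$, so that $\|Q\|\le L\le2\|Q\|$. Let $z$ be the largest residual time in the state. Fix an initial state and a non-idling policy, and put
\[
n=\max\{L(0),z(0)^4\},\qquad T=8n,\qquad y_k(t)=Z_k(0)+t-\mu_kT_k(t),
\]
\[
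\omega=\max_k\sup_{t\le T}|Z_k(t)-y_k(t)| .
\]
Below, $c$ denotes absolute constants, which do not depend on $\kappa$. Constants in $O(\cdot)$ may depend on $\kappa$, but not on the state or the policy.

Let $N(t)$ count the arrivals. Then $Z_k-y_k=(N-t)-(D_k-\mu_kT_k)$. By time $T$ at most $n+N(T)$ services have begun in each class, and $N$ is independent of the service times. Doob's inequality therefore gives
\begin{equation}\label{eq:omega}
\E\omega^2\le c\big(n+\kappa^2z(0)^2\big)\le cn\qquad\text{for }n\ge\kappa^4 .
\end{equation}

Put $h_A=y_1+y_5$, $h_B=y_3+y_4$, $h_C=2y_2$ and $h=\max\{h_A,h_B\}$. Then $|h-L|\le2\omega$ and $h_C\le h_B+4\omega$. While the respective station is nonempty,
\begin{equation}\label{eq:hdot}
\dot h_A=-(\kappa-2)\dot T_1,\qquad \dot h_B=-(\kappa-2)\dot T_4,\qquad \dot h_C=-2 .
\end{equation}
An \emph{idle point} of a station is a point in the closure of the set of times in $[0,T]$ at which it is empty. At idle points we have
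\begin{equation}\label{eq:idle}
\begin{aligned}
A:&\quad y_1\le\omega\ \text{ and }\ h_A\le y_4+3\omega\le h_B+4\omega,\\
B:&\quad h_B\le h_C+4\omega,\\
C:&\quad h_C\le2y_1+4\omega\le h_A+6\omega .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:mono}
For $0\le s\le t\le T$ we have $h(t)\le\max\{h(s),n/2\}+c\,\omega$. If $\omega\le10^{-5}n$, then each station is empty at some time in every subinterval of $[0,T]$ of length $2n$.
\end{lemma}

\begin{proof}
If $\omega>10^{-5}n$, use $h(t)\le h(s)+2T$. So suppose $\omega\le10^{-5}n$ and $h(t)\ge n/2$.

We trace the path backward. Put $s_0=t$, and choose $\sigma_0\in\{A,B\}$ with $h_{\sigma_0}(t)=h(t)$. If $\sigma_i$ has an idle point in $[s,s_i]$, let $s_{i+1}$ be the last one, and let $\sigma_{i+1}$ follow $\sigma_i$ in the cyclic order $A,B,C$. By \eqref{eq:hdot} and \eqref{eq:idle},
\[
h_{\sigma_i}(s_i)\le h_{\sigma_{i+1}}(s_{i+1})+6\omega .
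\]
If there is no such point, the trace stops, and $h_{\sigma_i}(s_i)\le h(s)+4\omega$.

During the first 200 steps, $h_{\sigma_i}(s_i)\ge0.48n$. Suppose $\sigma_i=C$ and the trace continues for two more steps. Then $y_1(s_{i+1})\ge0.24n-2\omega$ and $y_1(s_{i+2})\le\omega$. Since $\dot y_1\le1$, we get $s_{i+1}-s_{i+2}\ge n/5$. This can happen at most 40 times. So the trace stops within 200 steps, and $h(t)\le h(s)+1204\,\omega$.

In particular $L\le1.1n$ on $[0,T]$. The functions $y_1/\kappa+y_5/2$, $y_3/2+y_4/\kappa$ and $y_2/2$ therefore lie in $[-\omega,\ 0.55n+\omega]$. They decrease at rate at least $1/3$ while $A$, $B$ and $C$, respectively, are nonempty. This proves the second claim.
\end{proof}

\begin{lemma}\label{lem:drop}
For every $K>0$ and all sufficiently large $\kappa$, the following holds. If $n=L(0)$ is sufficiently large, then
\[
\pr\Big\{\min_{t\le T}h(t)<n-K\sqrt n\Big\}\ge0.2 .
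\]
\end{lemma}

\begin{proof}
By \eqref{eq:omega}, there is an absolute constant $K_1$ with $\pr\{\omega>K_1\sqrt n\}\le0.1$. Let $\mathcal G$ be the event that $\omega\le K_1\sqrt n$ and $h\ge n-K\sqrt n$ on $[0,T]$. It suffices to show that $\pr(\mathcal G)\le0.7$ for large $n$. On $\mathcal G$, Lemma \ref{lem:mono} gives $h=n+O(\sqrt n)$ throughout $[0,T]$.

\emph{Step 1: a stopping time at the start of a cycle.} Work on $\mathcal G$, and trace backward from $t=7n$ with $s=0$. By Lemma \ref{lem:mono} the trace has at least three steps. Within these steps it meets an idle point $t''$ of $B$, and then the last idle point $t'\le t''$ of $C$. We have $h_C(t'')\ge n-O(\sqrt n)$ and $h_C(t')\le n+O(\sqrt n)$. So \eqref{eq:hdot} gives $t''-t'=O(\sqrt n)$. By \eqref{eq:idle}, $y_1(t')\ge n/2-O(\sqrt n)$, and hence the same bound holds at $t''$.

Define the stopping time
\[
\theta=\inf\{t:\ B\text{ is empty and }Q_1(t)\ge n/2-n^{3/4}\}\wedge(7n+1).
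\]
On $\mathcal G$ both conditions hold at $\theta$. Since $Z_1\le Z_k\le L-Z_1$, we get $y_k(\theta)=n/2+O(n^{3/4})$ for every $k$.

\emph{Step 2: station $B$ must serve class 3 almost exclusively.} We claim that on $\mathcal G$, for $0\le s\le n/4$,
\begin{equation}\label{eq:AC}
\max\{h_A(\theta+s),\ h_C(\theta+s)\}\le n-s+O(n^{3/4}).
\end{equation}
If $A$ has an idle point in $[\theta,\theta+s]$, apply \eqref{eq:idle} at the last one and use $y_4\le n/2+s+O(n^{3/4})$. If it has none, then $y_5\ge y_1-2\omega$ forces
\[
T_1(\theta,\theta+s)\ge2s/(\kappa+2)-O(n^{3/4}),
\]
and we use \eqref{eq:hdot} with $\kappa\ge6$. This bounds $h_A$. The bound on $h_C$ follows from \eqref{eq:hdot} and \eqref{eq:idle}, applied from the last idle point of $C$, or from $\theta$ if there is none.

Let $\theta_1=\theta+n/4$, and let $\theta_0$ be the last idle point of $B$ in $[\theta,\theta_1]$. By \eqref{eq:AC}, $h_B(\theta_1)=h(\theta_1)\ge n-K\sqrt n$. Since $h_B(\theta_1)\le h_B(\theta_0)\le h_C(\theta_0)+4\omega$, a second use of \eqref{eq:AC} gives $\theta_0-\theta=O(n^{3/4})$. Moreover,
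\[
(\kappa-2)\,T_4(\theta_0,\theta_1)=h_B(\theta_0)-h_B(\theta_1)\le(K+cK_1)\sqrt n .
\]
Take $\kappa$ so large that this implies $T_4(\theta_0,\theta_1)\le\sqrt n/5$.

\emph{Step 3: this has probability less than $0.7$.} On $\mathcal G$ we have $Q_3(\theta_0)\le1$ and $T_2(\theta_0,\theta_1)\le T_3(\theta_0,\theta_1)+\sqrt n/5$. Since $Q_3(\theta_1)\ge0$,
\[
X:=(D_2-2T_2)(\theta_0,\theta_1)-(D_3-2T_3)(\theta_0,\theta_1)\ge-\sqrt n/2
\]
for large $n$. For $k=2,3$ we also have
\[
T_k(\theta,\theta_0)=O(n^{3/4}),\qquad T_k(\theta,\theta_1)=n/4+O(n^{3/4}).
\]
For $k=2$ the second relation uses $y_2\le y_3+2\omega$.

The service times of classes 2 and 3 that have not been drawn by time $\theta$ generate independent Poisson processes $\Pi_2$ and $\Pi_3$ of rate 2. With probability tending to one, the residual service times at $\theta$ are at most $n^{1/3}$. In that case, on $\mathcal G$, the variable $X$ differs from $\Pi_2(n/4)-\Pi_3(n/4)$ by $O(n^{1/3})$ plus oscillations of $\Pi_k(s)-2s$ over deterministic intervals of length $O(n^{3/4})$. This difference is $o(\sqrt n)$ in probability, uniformly in the state and the policy. The central limit theorem now gives
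\[
\limsup_n\pr(\mathcal G)\le\pr\{\mathcal N(0,1)\ge-1/2\}<0.7 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $F=L^{3/2}+3z^6$. We show that
\begin{equation}\label{eq:F}
\E F(T)\le F(0)-n\qquad\text{for large }n .
\end{equation}
Let $z'$ be the largest interarrival or service time drawn in $(0,T]$. Then $\E z'^{12}=O(n)$, so $\E z'^6=O(\sqrt n)$.

Suppose $n=L(0)$, and let $\mathcal B$ be the event in Lemma \ref{lem:drop}. By Lemma \ref{lem:mono},
\[
L(T)\le n+\zeta,\qquad \zeta=c\,\omega-K\sqrt n\,\mathbf 1_{\mathcal B}.
\]
The constants $c$ here and in \eqref{eq:omega} do not depend on $\kappa$. We may therefore choose first $K$ and then $\kappa$ so that $\E\zeta\le-\sqrt n$. Also $\E\zeta^2=O(n)$. Since $(1+x)^{3/2}\le1+\frac32x+x^2$ for $x\ge-1$,
\[
\E L(T)^{3/2}\le n^{3/2}-\tfrac32n+O(\sqrt n).
\]
Together with $z(T)^6\le z(0)^6+z'^6$, this proves \eqref{eq:F}.

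Suppose instead that $n=z(0)^4$, so that $F(0)\ge3n^{3/2}$. Lemma \ref{lem:mono} gives $\E L(T)^{3/2}\le2n^{3/2}$ for large $n$. If $\omega\le10^{-5}n$, then by time $T$ every station has been empty and an arrival has occurred, so $z(T)\le z'$. By \eqref{eq:omega} and Chebyshev's inequality, $\E z(T)^6=O(\sqrt n)$. Again \eqref{eq:F} follows.

Each step lasts $8n$. Iterating \eqref{eq:F} therefore brings the state to a fixed bounded set in expected time at most $8F(0)$. From that set the network empties within a fixed time with probability bounded below. It suffices that the next interarrival time drawn is long and that the service times drawn are at most one. After this fixed time $F$ has bounded mean, and the argument restarts. Hence $\E\tau_\emptyset=O(1+F(0))$, uniformly over non-idling policies, and the network is globally stable.
\end{proof}

\section{Conclusions and Further Work}

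For two stations with Poisson arrivals, the sign of $g$ decides global stability of both the fluid and the stochastic network, including at $g=0$. With renewal arrivals, or with a third station, the fluid model does not decide the critical case.

Some finer questions remain. For general service distributions, rule (U2) uses the residual service times recorded in the state. We do not know whether a policy that sees only attained service always suffices. We also do not know whether the convention for simultaneous completions can be dropped. Finally, it would be interesting to determine the interarrival distributions for which Corollary \ref{cor} holds, since Theorem \ref{thm:two} uses a very small variance.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:walk}]
Here $c$ denotes constants independent of $r$ and $w$. The variable $rS_l$ is a sum of $rl$ centered unit exponentials, up to sign, so $\E S_l^{10}\le c(l/r)^5$.

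By the strong Markov property at the first visit, the expected number of visits of $(R_i)$ to an interval of length $y$ is at most
\begin{equation}\label{eq:green}
\sum_{i\ge0}\pr\{R_i\le y\}\le1+10y+\sum_{i\ge1}\pr\{S_i\ge i/10\}\le c(1+y).
\end{equation}
Put $f_l(s)=((|s|-\delta l)^+)^2$. Then
\[
Y^2\le\sum_{l\ge1}f_l(S_{\nu+l}-S_\nu)+\sum_{1\le l\le\nu}f_l(S_\nu-S_{\nu-l}).
\]
The $l$th term of the first sum has mean $\E f_l(S_l)$. The $l$th term of the second has mean at most
\[
\sum_{i\ge0}\E\big[f_l(S_{i+l}-S_i);\ R_i\le w<R_{i+l}\big]\le c\,\E\big[(1+l+|S_l|)f_l(S_l)\big].
\]
This inequality uses \eqref{eq:green} and the independence of $R_i$ and $S_{i+l}-S_i$. Since $f_l(s)$ vanishes unless $|s|>\delta l$, we have $(1+l+|s|)f_l(s)\le c\,s^{10}/l^7$. Therefore $\E Y^2\le c\,r^{-5}\sum_{l\ge1}l^{-2}$, which proves the first claim.

The walk $(R_i)$ has nonlattice steps $X_l=\xi_l-4/5$, with $\E X_1=1/5$ and $\E X_1^2=1/25+1/r$. Let $\Lambda$ be its first strict ascending ladder height, attained at time $\nu_0$. The renewal theorem for the mean overshoot \cite[Chapter 3]{gut} states that
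\[
\varphi(w)\to\frac{\E\Lambda^2}{2\,\E\Lambda}\qquad\text{as }w\to\infty .
\]
Since $0<\Lambda\le X_{\nu_0}$, Wald's identity gives $\E\Lambda^2\le\E\nu_0\,\E X_1^2$ and $\E\Lambda=\E\nu_0\,\E X_1$. The limit is thus at most $0.1+2.5/r$, which is less than $0.11$ for $r>250$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{bgt} D.~Bertsimas, D.~Gamarnik and J.~N. Tsitsiklis. Stability conditions for multiclass fluid queueing networks. \emph{IEEE Trans. Automat. Control} 41:1618--1631, 1996.
\bibitem{bz} D.~D. Botvich and A.~A. Zamyatin. Ergodicity of conservative communication networks. Rapport de recherche 1772, INRIA, 1992.
\bibitem{bra99} M.~Bramson. A stable queueing network with unstable fluid model. \emph{Ann. Appl. Probab.} 9:818--853, 1999.
\bibitem{bra08} M.~Bramson. Stability of queueing networks. \emph{Probab. Surveys} 5:169--345, 2008.
\bibitem{chen} H.~Chen. Fluid approximations and stability of multiclass queueing networks: work-conserving disciplines. \emph{Ann. Appl. Probab.} 5:637--665, 1995.
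\bibitem{dai95} J.~G. Dai. On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models. \emph{Ann. Appl. Probab.} 5:49--77, 1995.
\bibitem{dai96} J.~G. Dai. A fluid limit model criterion for instability of multiclass queueing networks. \emph{Ann. Appl. Probab.} 6:751--757, 1996.
\bibitem{dhv} J.~G. Dai, J.~J. Hasenbein and J.~H. Vande Vate. Stability and instability of a two-station queueing network. \emph{Ann. Appl. Probab.} 14:326--377, 2004.
\bibitem{dv96} J.~G. Dai and J.~H. Vande Vate. Global stability of two-station queueing networks. In \emph{Stochastic Networks: Stability and Rare Events}, Springer, 1996.
\bibitem{dv00} J.~G. Dai and J.~H. Vande Vate. The stability of two-station multitype fluid networks. \emph{Oper. Res.} 48:721--744, 2000.
\bibitem{dm} D.~Down and S.~P. Meyn. Piecewise linear test functions for stability and instability of queueing networks. \emph{Queueing Systems} 27:205--226, 1997.
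\bibitem{gh} D.~Gamarnik and J.~J. Hasenbein. Instability in stochastic and fluid queueing networks. \emph{Ann. Appl. Probab.} 15:1652--1690, 2005. arXiv:math/0311206.
\bibitem{gut} A.~Gut. \emph{Stopped Random Walks}. Second edition, Springer, 2009.
\bibitem{has} J.~J. Hasenbein. Necessary conditions for global stability of multiclass queueing networks. \emph{Oper. Res. Lett.} 21:87--94, 1997.
\bibitem{lam} J.~Lamperti. Criteria for stochastic processes II: passage-time moments. \emph{J. Math. Anal. Appl.} 7:127--145, 1963.
\bibitem{lk} S.~H. Lu and P.~R. Kumar. Distributed scheduling based on due dates and buffer priorities. \emph{IEEE Trans. Automat. Control} 36:1406--1416, 1991.
\bibitem{meyn} S.~P. Meyn. Transience of multiclass queueing networks via fluid limit models. \emph{Ann. Appl. Probab.} 5:946--957, 1995.
\bibitem{rs} A.~N. Rybko and A.~L. Stolyar. Ergodicity of stochastic processes describing the operation of open queueing networks. \emph{Problems Inform. Transmission} 28:199--220, 1992.
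\bibitem{sto} A.~L. Stolyar. On the stability of multiclass queueing networks: a relaxed sufficient condition via limiting fluid processes. \emph{Markov Process. Related Fields} 1:491--512, 1995.
\end{thebibliography}

\end{document}
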